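\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frt}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\bfi}{\mathbf i}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eit}{\tilde e_i}
\newcommand{\fit}{\tilde f_i}
\newcommand{\vep}{\varepsilon}
\newcommand{\gep}{\boldsymbol\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tPhi}{\widetilde\Phi}

\begin{document}

\title[Directed Paths in Cellular Crystals]
{Directed Paths in Cellular Crystals and the Half Potential}
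\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reduced word in the Weyl group of any generalized Cartan matrix, we show
that the lowering operators take each element of the cellular crystal to all
sufficiently large multiples of one fixed vector. This gives a short proof of the
theorem of Kanakubo and Nakashima that cellular crystals are connected.
The proof uses only the tensor product rule and the positivity of the coroots
attached to a reduced word. As an application, we recover their theorem that
the tropicalized half potential cuts out the crystal $B(\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

In his study of the crystal $B(\infty)$ of $U_q^-(\frg)$, Kashiwara \cite{K2}
attached a crystal $B_i=\{(t)_i\mid t\in\Z\}$ to each simple root $\alpha_i$.
For a reduced word $\bfi=i_1i_2\cdots i_k$, the tensor product
\[
B_\bfi:=B_{i_1}\ot B_{i_2}\ot\cdots\ot B_{i_k},
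\]
whose underlying set is $\Z^k$, is called a \emph{cellular crystal}. It also
arises by tropicalizing the geometric crystal on a Schubert cell (\cite{BK,N1}).

Kanakubo and Nakashima proved that $B_\bfi$ is connected for every
finite-dimensional simple Lie algebra $\frg$ (\cite[Theorem 8.7]{KN}).
They first show, by the Kashiwara--Saito characterization, that the
tropicalization of a half potential $\Phi^{(+)}$ cuts out $B(\infty)$ in the
cellular crystal of a reduced longest word (\cite[Theorem 5.11]{KN}). They then
examine the monomials of $\Phi^{(+)}$ type by type, in order to cover the
cellular crystal by translates of $B(\infty)$ which meet $B(\infty)$.
Later, Kashiwara and Nakashima \cite{KaN} obtained the connectedness for all
symmetrizable Kac--Moody algebras. They deduce it from an isomorphism between
$B_\bfi$ and the crystal of simple objects in a localized category of modules
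over a quiver Hecke algebra.

In this paper we join the elements of $B_\bfi$ by explicit paths.
Let $H\in\Z^k$ be the vector with coordinates
$H_m=\lan h_{i_m},s_{i_{m+1}}\cdots s_{i_k}\rho\ran$.
The main result (Theorem \ref{main}) says that for every $x\in B_\bfi$ and every
sufficiently large integer $n$,
\begin{equation}\label{intro-path}
\tilde f_{i_1}^{\,r_1}\tilde f_{i_2}^{\,r_2}\cdots\tilde f_{i_k}^{\,r_k}(x)=nH
\qquad\text{for some }r_1,\dots,r_k\geq0.
\end{equation}
The path makes the coordinates agree with those of $nH$ one at a time, from
right to left. Once the coordinates after the $m$-th one are correct,
$\tilde f_{i_m}$ cannot change them as long as the $m$-th coordinate is less
than $nH_m$. The argument needs no $B(\infty)$, potential, braid-type isomorphism
or categorification, and the Cartan matrix need not be symmetrizable.

The vector $H$ is taken from earlier work. For a reduced longest word it lies in
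the lattice $\mathcal H_\bfi$ of translations of \cite[Sect.~8.1]{KN}, and $nH$
is the element $\mathbf h_{n\rho}$ of Nakashima \cite{N3}, who gives
\eqref{intro-path} for $x=(0,\dots,0)$ (see also the introduction of \cite{KaN}).
What we add is that the starting point $x$ can be arbitrary.

Since the paths \eqref{intro-path} consist of lowering operators only, every
nonempty subset of $B_\bfi$ stable under these operators is connected as well.
The subset cut out by the half potential is of this kind, and its identification
with $B(\infty)$ follows in a few lines (Theorem \ref{b-infty}). Thus we obtain
both main theorems of \cite{KN}, in the opposite logical order.

Sect.~2 fixes the notation, and Sect.~3 recalls the crystal structure of
$B_\bfi$. The connectedness is proved in Sect.~4. Sect.~5 contains the
application to the half potential.

\section{Preliminaries and Settings}

Let $A=(a_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, $\frg$ its
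Kac--Moody algebra, and $\frt$ the Cartan subalgebra. The simple roots
$\alpha_i\in\frt^*$ and the simple coroots $h_i\in\frt$ satisfy
$\lan h_i,\alpha_j\ran=a_{i,j}$. Fix $\rho\in\frt^*$ with $\lan h_i,\rho\ran=1$
for all $i\in I$. The Weyl group $W$ is generated by the reflections
$s_i(\lambda)=\lambda-\lan h_i,\lambda\ran\alpha_i$, and acts on $\frt$ by duality.

We need one standard fact (\cite[Lemma 3.11]{Kac}, applied to ${}^tA$).
If $i_1\cdots i_k$ is a reduced word, then
\begin{equation}\label{coroot}
s_{i_k}s_{i_{k-1}}\cdots s_{i_{m+1}}(h_{i_m})\in
\Bigl(\sum_{i\in I}\Z_{\geq0}h_i\Bigr)\setminus\{0\}
\qquad(1\leq m\leq k).
\end{equation}

\section{Crystals}

\subsection{Tensor product of crystals}

Our conventions are those of \cite{K2}. A crystal $B$ carries maps $\wt$,
$\vep_i$, $\vp_i=\vep_i+\lan h_i,\wt\ran$ and operators
$\eit,\fit:B\to B\sqcup\{0\}$. For $b,b'\in B$ we have $\fit b=b'$ if and only if
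$\eit b'=b$, and then $\vep_i(b')=\vep_i(b)+1$ and $\vp_i(b')=\vp_i(b)-1$.
These pairs $b\to b'$ are the arrows of the \emph{crystal graph}, and $B$ is
\emph{connected} if the underlying undirected graph is connected.
A \emph{strict embedding} is an injection which preserves $\wt,\vep_i,\vp_i$ and,
when extended by $0\mapsto0$, commutes with all $\eit$ and $\fit$.

On a tensor product the weights add, and
\begin{align}
\vep_i(b_1\ot b_2)&=\max\bigl(\vep_i(b_1),\ \vep_i(b_2)-\lan h_i,\wt(b_1)\ran\bigr),
\label{ten-vep}\\
\eit(b_1\ot b_2)&=
\begin{cases}
\eit b_1\ot b_2&\text{if }\vp_i(b_1)\geq\vep_i(b_2),\\
b_1\ot\eit b_2&\text{if }\vp_i(b_1)<\vep_i(b_2),
\end{cases}\label{ten-e}\\
\fit(b_1\ot b_2)&=
\begin{cases}
\fit b_1\ot b_2&\text{if }\vp_i(b_1)>\vep_i(b_2),\\
b_1\ot\fit b_2&\text{if }\vp_i(b_1)\leq\vep_i(b_2).
\end{cases}\label{ten-f}
\end{align}

\subsection{Cellular crystals}

\begin{df}[\cite{K2}]
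The crystal $B_i=\{(t)_i\mid t\in\Z\}$ is given by
\begin{gather*}
\wt((t)_i)=t\alpha_i,\qquad \vep_i((t)_i)=-t,\qquad \vp_i((t)_i)=t,\\
\eit(t)_i=(t+1)_i,\qquad \fit(t)_i=(t-1)_i,
\end{gather*}
together with $\vep_j=\vp_j=-\infty$ and $\tilde e_j=\tilde f_j=0$ for $j\neq i$.
\end{df}

For a word $\bfi=i_1\cdots i_k$, we identify $x=(x_1,\dots,x_k)\in\Z^k$ with
$(-x_1)_{i_1}\ot\cdots\ot(-x_k)_{i_k}\in B_\bfi$, so that
$\wt(x)=-\sum_mx_m\alpha_{i_m}$. Following \cite{NZ}, put
\begin{equation}\label{sigma}
\sigma_m(x):=x_m+\sum_{j<m}a_{i_m,i_j}x_j\qquad(1\leq m\leq k).
\end{equation}
By induction on $k$, the rules \eqref{ten-vep}--\eqref{ten-f} take the following
familiar form. If $i$ does not occur in $\bfi$, then $\vep_i=-\infty$ and
$\eit=\fit=0$. If $i$ occurs in $\bfi$, then
\begin{equation}\label{max}
\vep_i(x)=\max\{\sigma_m(x)\mid i_m=i\}.
\end{equation}
In this case \emph{$\fit$ adds $1$ to $x_m$ for the largest $m$ attaining the
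maximum in \eqref{max}}, and $\eit$ subtracts $1$ from $x_m$ for the smallest
such $m$.

\section{Connectedness of the cellular crystal $B_\bfi$}

Throughout this section, $\bfi=i_1\cdots i_k$ is a reduced word.

\subsection{The element $H\in B_\bfi$}

For $0\leq m\leq k$ set $\lambda_m:=s_{i_{m+1}}\cdots s_{i_k}\rho$, and define
\[
H=(H_1,\dots,H_k),\qquad H_m:=\lan h_{i_m},\lambda_m\ran.
\]

\begin{lem}[cf.\ {\cite[Lemma 8.1]{KN}}]\label{H-lem}
Each $H_m$ is a positive integer, and $\sigma_m(H)=\sigma_p(H)$ whenever $i_m=i_p$.
\end{lem}

\begin{proof}
We have $H_m=\lan s_{i_k}\cdots s_{i_{m+1}}(h_{i_m}),\rho\ran\in\Z_{>0}$ by
\eqref{coroot}. Since $\lambda_{j-1}=s_{i_j}\lambda_j$, we have
$H_j\alpha_{i_j}=\lambda_j-\lambda_{j-1}$ and
$\lan h_{i_j},\lambda_{j-1}\ran=-H_j$. Hence
\[
\sigma_m(H)=H_m+\lan h_{i_m},\lambda_{m-1}-\lambda_0\ran
=-\lan h_{i_m},\lambda_0\ran,
\]
which depends only on the letter $i_m$.
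\end{proof}

\subsection{Paths to $nH$}

For $0\leq m\leq k$, $y\in\Z^m$ and $n\in\Z$, we complete $y$ by the last
coordinates of $nH$:
\[
[y]_n:=(y_1,\dots,y_m,\,nH_{m+1},\dots,nH_k)\in B_\bfi.
\]

\begin{lem}\label{step}
Let $1\leq m\leq k$ and $y\in\Z^m$. There exists $z\in\Z^{m-1}$ such that, for
every integer $n$ with $nH_m>y_m$, we have
$\tilde f_{i_m}^{\,r}[y]_n=[z]_n$ for some $r\geq0$.
\end{lem}

\begin{proof}
Put $i=i_m$ and regard $y=(y',y_m)$ as an element of the shorter crystal
$B_{i_1\cdots i_{m-1}}\ot B_i$. Set $d:=\max(0,\vp_i(y')-y_m)$ and
$z:=\fit^{\,d}y'$, where $d=0$ if $i$ does not occur in $i_1\cdots i_{m-1}$.
Neither $d$ nor $z$ depends on $n$. By \eqref{ten-f}, the operator $\fit$ acts $d$
times on the left factor and from then on acts on the right factor. This gives
the path
\begin{equation}\label{path}
(y',y_m)\to\cdots\to(z,y_m)\to(z,y_m+1)\to\cdots\to(z,nH_m).
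\end{equation}
Let $v$ be a vertex of \eqref{path} other than the last, so that $v_m<nH_m$.
It is enough to prove $\fit[v]_n=[\fit v]_n$.

Suppose that $p>m$ and $i_p=i$. As $a_{i,i}=2$, we have
\[
\sigma_p(x)-\sigma_m(x)=x_m+\sum_{m<j<p}a_{i,i_j}x_j+x_p .
\]
This linear form does not involve $x_1,\dots,x_{m-1}$, and it vanishes at $nH$ by
Lemma \ref{H-lem}. Therefore
\[
\sigma_p([v]_n)-\sigma_m([v]_n)=v_m-nH_m<0 .
\]
So no position $p>m$ attains the maximum \eqref{max} for $[v]_n$. Since
$\sigma_j([v]_n)=\sigma_j(v)$ for $j\leq m$, the operator $\fit$ acts on $[v]_n$
and on $v$ at the same position.
\end{proof}

\subsection{Connectedness}

\begin{thm}\label{main}
Let $A$ be any generalized Cartan matrix, $\bfi=i_1\cdots i_k$ any reduced word,
and $x\in B_\bfi$. For every sufficiently large integer $n$, there exist
$r_1,\dots,r_k\geq0$ such that
\[
\tilde f_{i_1}^{\,r_1}\cdots\tilde f_{i_k}^{\,r_k}(x)=nH .
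\]
In particular, the cellular crystal $B_\bfi$ is connected.
\end{thm}

\begin{proof}
Put $y^{(k)}:=x$. For $m=k,\dots,1$, let $y^{(m-1)}\in\Z^{m-1}$ be the vector $z$
which Lemma \ref{step} assigns to $y^{(m)}$. These vectors do not depend on $n$,
and all $H_m$ are positive. Hence for large $n$ we have $nH_m>y^{(m)}_m$ for
every $m$, and then a power of $\tilde f_{i_m}$ takes $[y^{(m)}]_n$ to
$[y^{(m-1)}]_n$. As $[y^{(k)}]_n=x$ and $[y^{(0)}]_n=nH$, the first assertion
follows. Two given elements of $B_\bfi$ are joined to the same $nH$ once $n$ is
large enough for both.
\end{proof}

\begin{ex}
For type ${\rm A}_2$ and $\bfi=121$ we have $H=(1,2,1)$. For $x=(0,0,-1)$ and
$n\geq2$, the path is
\[
(0,0,-1)\xrightarrow{\ \tilde f_1^{\,n+2}\ }(1,0,n)
\xrightarrow{\ \tilde f_2^{\,2n}\ }(1,2n,n)
\xrightarrow{\ \tilde f_1^{\,n-1}\ }(n,2n,n).
\]
\end{ex}

\begin{rem}
That $\bfi$ is reduced is used only to get $H_m>0$. For the word $ii$ one finds
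$H=(-1,1)$, and $B_i\ot B_i$ is indeed not connected (\cite[Example 1.3.4]{K2}).
\end{rem}

\section{The half potential and the crystal $B(\infty)$}

From now on $\frg$ is finite-dimensional and simple, and $\bfi=i_1\cdots i_N$ is a
reduced word of the longest element $w_0\in W$. To keep the notation of Sect.~3,
we exchange the roles of $\frg$ and its Langlands dual, and reverse the word,
relative to \cite[Sect.~5]{KN}. This loses nothing, since $\frg$ and $\bfi$ are
arbitrary.

\subsection{Geometric crystal on $B^-_{w_0}$}

Let $G$ be the simply connected complex simple group with Cartan matrix ${}^tA$.
Let $U$ be the unipotent radical of a Borel subgroup, $B^-$ the opposite Borel
subgroup, and $\phi_i:SL_2(\C)\to G$ $(i\in I)$ the standard homomorphisms. Put
\[
\mathbf x_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\mathbf y_i(c)=\phi_i\begin{pmatrix}c^{-1}&0\\1&c\end{pmatrix},\quad
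\overline s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $\overline w_0=\overline s_{i_1}\cdots\overline s_{i_N}$. The
Berenstein--Kazhdan geometric crystal on $B^-_{w_0}:=B^-\cap U\overline w_0U$
(\cite{BK,BK2}) consists of rational functions $\gamma_i,\gep_i$ and the rational
$\C^\times$-actions
\begin{equation}\label{geom-e}
e_i^\xi(g)=\mathbf x_i\bigl((\xi-1)\gamma_i(g)\gep_i(g)\bigr)\cdot g\cdot
\mathbf x_i\bigl((\xi^{-1}-1)\gep_i(g)\bigr).
\end{equation}
We use the birational chart
$\Theta(c):=\mathbf y_{i_N}(c_N)\cdots\mathbf y_{i_1}(c_1)$, $c\in(\C^\times)^N$,
in which this structure is explicit.

\begin{pro}[{\cite[Sect.~3]{N2}}]\label{chart}
Fix $i\in I$. For $1\leq m\leq N$ and $0\leq j\leq N$, set
\[
S_m:=c_m\prod_{l<m}c_l^{\,a_{i_m,i_l}},\qquad
Q_j:=\sum_{m\leq j,\ i_m=i}S_m^{-1}+\xi\sum_{m>j,\ i_m=i}S_m^{-1}.
\]
Then $\gamma_i(\Theta(c))=\prod_mc_m^{-a_{i,i_m}}$,
$\gep_i(\Theta(c))=Q_N^{-1}$, and $e_i^\xi(\Theta(c))=\Theta(c')$ with
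$c'_j=c_jQ_j/Q_{j-1}$.
\end{pro}

The \emph{tropicalization} $\widetilde F$ of a subtraction-free rational function
$F$ is obtained by replacing $(+,\times,\div)$ with $(\min,+,-)$, positive
constants with $0$, and the variables $c_j,\xi$ with integers $x_j,\tilde\xi$.
It does not depend on the subtraction-free expression chosen for $F$.

We have $\widetilde S_m=\sigma_m$, so $\gamma_i$ and $\gep_i$ tropicalize to the
functions $\lan h_i,\wt\ran$ and $\vep_i$ on $B_\bfi$. Let $\tilde\xi=1$, and let
$p$ be the smallest position attaining the maximum \eqref{max}. Then
$\widetilde Q_j$ equals $1-\vep_i(x)$ for $j<p$ and $-\vep_i(x)$ for $j\geq p$.
So the tropicalized action subtracts $1$ from $x_p$ and fixes the other
coordinates, that is, it is $\eit$. Thus the tropicalization of $B^-_{w_0}$ in the
chart $\Theta$ is the crystal $B_\bfi$.

\subsection{The upper half potential}

Let $\chi:U\to\C$ be the additive character with $\chi(\mathbf x_i(t))=t$ for all
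$i\in I$. On $B^-_{w_0}$, the upper half potential of \cite{KN} is the function
\[
\Phi^{(+)}(g)=\chi(u')=\sum_{i\in I}\Delta_{w_0\Lambda_i,s_i\Lambda_i}(g)
\qquad(g=u\overline w_0u',\ u,u'\in U),
\]
where the $\Lambda_i$ are the fundamental weights of $G$ and the
$\Delta_{\gamma,\delta}$ are the generalized minors (see \cite{BK2}).
The action \eqref{geom-e} multiplies $u'$ on the right by
$\mathbf x_i((\xi^{-1}-1)\gep_i(g))$, and hence
\begin{equation}\label{half}
\Phi^{(+)}(e_i^\xi(g))+\gep_i(g)=\Phi^{(+)}(g)+\xi^{-1}\gep_i(g).
\end{equation}

By \cite[Theorem 5.8]{BZ}, each of the above minors of $\Theta(c)$ is a Laurent
polynomial in $c$ with nonnegative integer coefficients. The same holds for
$\Phi^{(+)}(\Theta(c))$, which is nonzero by \eqref{half}. Its tropicalization
$\tPhi$ is therefore defined, and is a minimum of finitely many linear forms. Set
\[
\cB:=\{x\in B_\bfi\mid\tPhi(x)\geq0\}.
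\]
This set contains $\mathbf 0:=(0,\dots,0)$. It inherits a crystal structure from
$B_\bfi$, in which an operator gives $0$ if its value in $B_\bfi$ lies outside
$\cB$.

The next lemma is a form of the normality argument of \cite{BK2} and
\cite[Proposition 4.7]{KN}.

\begin{lem}\label{stable}
Let $x\in B_\bfi$ and $i\in I$. Then $x\in\cB$ if and only if $\fit x\in\cB$ and
$\vep_i(x)\geq0$.
\end{lem}

\begin{proof}
Both sides of \eqref{half} are subtraction-free in the chart $\Theta$.
Tropicalizing them and evaluating at $\tilde\xi=1$ and the point $\fit x$, we get
\[
\min\bigl(\tPhi(x),\ \vep_i(x)+1\bigr)=\min\bigl(\tPhi(\fit x),\ \vep_i(x)\bigr).
\]
The right-hand side is less than $\vep_i(x)+1$, so it equals $\tPhi(x)$.
\end{proof}

\subsection{Identification with $B(\infty)$}

The crystal $B(\infty)$ is connected, and its highest element $u_\infty$ satisfies
$\wt(u_\infty)=0$, $\vep_i(u_\infty)=\vp_i(u_\infty)=0$ and $\eit u_\infty=0$
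(\cite{K1}). By \cite[Theorem 2.2.1]{K2}, for each $i$ there is a strict embedding
$B(\infty)\hookrightarrow B(\infty)\ot B_i$ sending $u_\infty$ to
$u_\infty\ot(0)_i$. Iterating these, we obtain the Kashiwara embedding
\[
\Psi_\bfi:B(\infty)\hookrightarrow B(\infty)\ot B_\bfi,\qquad
u_\infty\mapsto u_\infty\ot\mathbf 0 .
\]

\begin{thm}[{\cite[Theorem 5.11]{KN}}]\label{b-infty}
We have $\Psi_\bfi(B(\infty))=u_\infty\ot\cB$, and the crystal $\cB$ is isomorphic
to $B(\infty)$.
\end{thm}

\begin{proof}
By Lemma \ref{stable}, $\cB$ is stable under all $\fit$. So the paths of
Theorem \ref{main} which start in $\cB$ remain in $\cB$, and $\cB$ is connected.

Let $x\in\cB$. Lemma \ref{stable} gives $\vep_i(x)\geq0$. Applied to $\eit x$, it
also shows that $\eit x\in\cB$ if and only if $\vep_i(x)>0$. By
\eqref{ten-vep}--\eqref{ten-f}, we have $\vep_i(u_\infty\ot x)=\vep_i(x)$ and
\[
\fit(u_\infty\ot x)=u_\infty\ot\fit x,\qquad
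\eit(u_\infty\ot x)=
\begin{cases}
u_\infty\ot\eit x&\text{if }\vep_i(x)>0,\\
0&\text{if }\vep_i(x)=0.
\end{cases}
\]
Hence $x\mapsto u_\infty\ot x$ is a strict embedding
$\cB\hookrightarrow B(\infty)\ot B_\bfi$.

The image of a connected crystal under a strict embedding is a connected
component. The components $u_\infty\ot\cB$ and $\Psi_\bfi(B(\infty))$ both contain
$u_\infty\ot\mathbf 0$, so they are equal.
\end{proof}

\begin{rem}
When the minors are expanded in $\bfi$-trails, the equality of sets in
Theorem \ref{b-infty} corresponds to the description of the string cone by
Berenstein and Zelevinsky (\cite[Theorem 3.10]{BZ}). That description is not used
above. From \cite{BZ} we take only the positivity needed to define $\tPhi$.
\end{rem}

\end{document}
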